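\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\ab{{\bf a}}
\def\tb{{\bf t}}
\def\xb{{\bf x}}
\def\yb{{\bf y}}
\def\zb{{\bf z}}
\def\Gc{{\mathcal G}}
\def\ini{{\rm in}}
\def\gp{{\rm gp}}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Example}[Theorem]{Example}
\newtheorem{Remark}[Theorem]{Remark}

\begin{document}
\title{Reading words and toric ideals of nested configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 13P10, Secondary: 13F65, 52B20}
\begin{abstract}
A short proof is given of the theorem of Ohsugi and Hibi which describes a
Gr\"obner basis of the toric ideal of a nested configuration. It rests on an
explicit monomial order, obtained by writing a monomial as a table and reading
the table by columns. The same proof yields Shibuta's generalization.
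\end{abstract}
\maketitle

\section*{Introduction}

Segre products and Veronese subrings are two basic ways of making new toric
rings from old ones. The nested configurations of Aoki, Hibi, Ohsugi and
Takemura \cite{AHOT} include both. The aim of this paper is to simplify the
proof of the main theorem on their Gr\"obner bases.

Let $K$ be a field. A set $A=\{\tb^{\ab_1},\ldots,\tb^{\ab_n}\}$ of monomials
in $K[t_1,\ldots,t_d]$ is a {\em configuration} if some linear form takes the
value $1$ on every $\ab_k$. These monomials generate the {\em toric ring}
$K[A]$. The {\em toric ideal} $I_A\subset K[\yb]=K[y_1,\ldots,y_n]$ is the
kernel of the map $y_k\mapsto\tb^{\ab_k}$; it is homogeneous. By a
{\em binomial} we mean a difference of two monomials. Gr\"obner bases of toric
ideals are taken to consist of binomials, as reduced ones do, and each element
is written with its initial monomial first. See \cite{Stu} for background.

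Let $B_1,\ldots,B_d$ be configurations in pairwise disjoint sets of variables.
The {\em nested configuration} is
$$
A(B_1,\ldots,B_d)=\{\,b_1\cdots b_r \mid t_{i_1}\cdots t_{i_r}\in A,\
b_1\in B_{i_1},\ldots,b_r\in B_{i_r}\,\}.
$$
For $A=\{t_1t_2\}$ its toric ring is a Segre product, and for $A=\{t_1^r\}$ it
is a Veronese subring. Quadratic Gr\"obner bases were shown in \cite{AHOT} to
pass to nested configurations. Ohsugi and Hibi then proved the following.

\begin{Theorem}[\cite{OH}]\label{intro}
Let $C=A(B_1,\ldots,B_d)$.
\begin{enumerate}
\item[(a)] Normality of $K[A],K[B_1],\ldots,K[B_d]$ implies that of $K[C]$.
\item[(b)] If $I_A,I_{B_1},\ldots,I_{B_d}$ have Gr\"obner bases of degree at
most $p$, then $I_C$ has one of degree at most $\max(2,p)$.
\item[(c)] If $I_A,I_{B_1},\ldots,I_{B_d}$ have squarefree initial ideals,
then so does $I_C$.
\end{enumerate}
\end{Theorem}

Parts (b) and (c) come from their main theorem \cite[Theorem 2.6]{OH}, which
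lists a Gr\"obner basis of $I_C$ in four families. Their proof treats first
the case in which every $B_i$ is a set of variables, and then the general case.
In each case they show that reduction by the listed binomials terminates,
obtain a monomial order indirectly from \cite[Theorem 3.12]{Stu}, and argue
that irreducible monomials are unique. Shibuta \cite{Shi} generalized (b) and
(c) by means of contraction ideals. His method is a reduction to the case of
sets of variables, and takes a Gr\"obner basis for that case as input. A
polyhedral counterpart, for unimodular triangulations of semidirect products
of polytopes, appears in \cite{HPPS}.

We instead write the monomial order down. It compares two monomials by three
tests. If a monomial exceeds another one with the same image, then the test
that decides the comparison exhibits an initial monomial dividing it. Thus no
termination argument, coherence theorem or preliminary special case is needed,
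and only elementary facts about Gr\"obner bases are used.

Several ingredients are borrowed. The four families are those of \cite{OH},
and the sorting relations among them are due to Sturmfels
\cite[Theorem 14.2]{Stu}. The maps $\varphi$ and $\psi$ below, as well as
standard expressions, come from \cite{AHOT}. Pulling an order back along a
monomial map and then breaking ties is the method of \cite{Sul,Shi}. Tableaux
and lexicographic comparisons have been used for related toric rings in
\cite{DeN,DJ,LS}. Our contribution is the tie-break of Lemma \ref{order}, of
which we know no earlier occurrence, and the direct proof that it allows.

Section 1 contains a brief proof of (a). In Section 2 we construct the order
and prove the main theorem (Theorem \ref{main}), with (b) and (c) as a
corollary. In Section 3 we note that Shibuta's generalization has been proved
along the way.

\section{Normality of nested toric rings}

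This section condenses the argument of \cite[Theorem 1.2]{OH} and is
independent of the rest of the paper. Let $Q,Q_0,Q_1,\ldots,Q_d$ be the monoids
generated by $A(B_1,\ldots,B_d),A,B_1,\ldots,B_d$, and write $\gp(\cdot)$ for
the group generated by a monoid. Recall that the ring of such a monoid $M$ is
normal if and only if $q\in\gp(M)$ and $q^m\in M$ for some $m\geq1$ imply
$q\in M$ (\cite{Hoch}, \cite[Proposition 13.5]{Stu}).

Each $\gp(Q_i)$ is graded so that the elements of $B_i$ have degree $1$. For
$q=q_1\cdots q_d$ with $q_i\in\gp(Q_i)$, put
$\delta(q)=\prod_i t_i^{\deg q_i}$. The maps $q\mapsto q_i$ and $\delta$ are
group homomorphisms.

\begin{Lemma}\label{monoid}
We have $q\in Q$ if and only if $\delta(q)\in Q_0$ and $q_i\in Q_i$ for all $i$.
\end{Lemma}

\begin{proof}
The generators of $Q$ satisfy these conditions, hence so does all of $Q$.
Conversely, factor $\delta(q)$ into elements of $A$, and each $q_i$ into
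$\deg q_i$ elements of $B_i$. Substituting the latter for the $\deg q_i$
occurrences of $t_i$ factors $q$ into elements of $A(B_1,\ldots,B_d)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{intro} (a)]
Let $q\in\gp(Q)$ and $q^m\in Q$. By Lemma \ref{monoid}, $\delta(q)$ and $q_i$
lie in $\gp(Q_0)$ and $\gp(Q_i)$, and their $m$th powers lie in $Q_0$ and
$Q_i$. Normality gives $\delta(q)\in Q_0$ and $q_i\in Q_i$, so $q\in Q$.
\end{proof}

\section{Gr\"obner bases of nested toric ideals}

Fix Gr\"obner bases $\Gc_0,\Gc_1,\ldots,\Gc_d$ of $I_A,I_{B_1},\ldots,I_{B_d}$
for monomial orders $<_0,<_1,\ldots,<_d$. The initial monomial of a polynomial
in a toric ideal must cancel against another term under the defining map.
Hence every initial ideal is spanned by the monomials that have the same image
as some smaller monomial.

\subsection{Words}

List $B=B_1\cup\cdots\cup B_d$ as $m_1,\ldots,m_N$, beginning with $B_1$, then
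$B_2$, and so on. Call $1,\ldots,N$ {\em letters}, and give the letter $s$ the
{\em colour} $c(s)=i$ if $m_s\in B_i$. Let
$I_B\subset K[\zb]=K[z_1,\ldots,z_N]$ be the kernel of $z_s\mapsto m_s$.

Factor monomials of $K[\zb]$ by colour, $f=f_1\cdots f_d$, and let $<$ compare
$f_1$ by $<_1$, then $f_2$ by $<_2$, and so on. Since the $B_i$ share no
variables, $f-f'\in I_B$ if and only if $f_i-f_i'\in I_{B_i}$ for all $i$.
Therefore $\Gc_B=\Gc_1\cup\cdots\cup\Gc_d$ is a Gr\"obner basis of $I_B$ for
$<$, and
\begin{equation}\tag{$*$}
f-f'\in I_B\ \Longrightarrow\ f\text{ and }f'\text{ have the same degree in
each colour.}
\end{equation}

A {\em word of type $k$} is a weakly increasing string of letters
$S=s_1\cdots s_r$ with $t_{c(s_1)}\cdots t_{c(s_r)}=\tb^{\ab_k}$. Its type
determines its length and the colour in each position. Let $R$ be the
polynomial ring over $K$ with a variable $x_S$ for every word, and define
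homomorphisms on $R$ by
$$
\pi(x_S)=m_{s_1}\cdots m_{s_r},\qquad
\varphi(x_S)=z_{s_1}\cdots z_{s_r},\qquad
\psi(x_S)=y_k .
$$
Call $S$ {\em standard} if $\varphi(x_S)\notin\ini_<(I_B)$. By $(*)$, the
normal form of any $\varphi(x_S)$ is $\varphi(x_{\overline S})$ for a standard
word $\overline S$ of the same type. So $\pi$ matches the standard words
bijectively with the elements of $A(B_1,\ldots,B_d)$. If $K[\xb]\subset R$ is
generated by the variables of the standard words, then
$$
I_{A(B_1,\ldots,B_d)}=K[\xb]\cap\ker\pi .
$$
For a monomial $v\in R$, let $\overline v\in K[\xb]$ be obtained by replacing
each $x_S$ by $x_{\overline S}$.

\subsection{The monomial order}

The {\em table} of a monomial $u\in R$ consists of $n$ blocks. The rows of the
$k$th block are the words of type $k$ occurring in $u$, with multiplicity,
listed from the top in weakly increasing lexicographic order. The
{\em reading word} $w(u)$ is the string obtained by reading the blocks in
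turn, each one column by column from the left, and each column from the top.
The shape of the table and the colour of each cell depend only on $\psi(u)$.

\begin{Example}
Let $A=\{t_1^2,t_1t_2\}$, with letters $1,2,3$ of colour $1$ and letters $4,5$
of colour $2$. The monomial $u=x_{11}x_{23}x_{25}$ has the blocks
$$
\begin{array}{|cc|}\hline 1&1\\ 2&3\\ \hline\end{array}
\qquad\text{and}\qquad
\begin{array}{|cc|}\hline 2&5\\ \hline\end{array}\ ,
$$
so $w(u)=121325$.
\end{Example}

Define $v\prec u$ to mean that one of the following holds:
\begin{enumerate}
\item[(i)] $\varphi(v)<\varphi(u)$;
\item[(ii)] $\varphi(v)=\varphi(u)$ and $\psi(v)<_0\psi(u)$;
\item[(iii)] $\varphi(v)=\varphi(u)$, $\psi(v)=\psi(u)$, and $w(v)$ is
lexicographically smaller than $w(u)$.
\end{enumerate}

\begin{Lemma}\label{order}
The relation $\prec$ is a monomial order on $R$.
\end{Lemma}

\begin{proof}
Since $\psi(u)$ and $w(u)$ determine $u$, it is a total order, and $1$ is
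least. Tests (i) and (ii) are compatible with multiplication, so it remains to
examine (iii).

Let $\nu_{k,P}(u)$ be the number of rows in the $k$th block of $u$ that begin
with the nonempty string $P$. Arrange these numbers into a vector $\nu(u)$,
ordering the indices by $k$, then by the length of $P$, then lexicographically.
Clearly $\nu(uu')=\nu(u)+\nu(u')$. It therefore suffices to show that (iii)
forces the first nonzero entry of $\nu(v)-\nu(u)$ to be positive: this
difference then decides the comparison, and it is unchanged when $u$ and $v$
are multiplied by the same monomial.

Say the reading words first differ in block $k$, column $j$, row $h$. The
entries of $\nu(u)$ and $\nu(v)$ agree for earlier blocks, and for strings of
length less than $j$ in block $k$. Now cut the rows of block $k$ after column
$j$. We get two lexicographically sorted lists that agree above row $h$. In row
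$h$, the list of $v$ has a string $P$ and the list of $u$ has a larger one.
Hence every string smaller than $P$ occurs equally often in the two lists,
while $P$ occurs more often in that of $v$.
\end{proof}

\subsection{The Gr\"obner basis}

A {\em move} $u\to v$ is a pair of distinct monomials $u\in K[\xb]$ and
$v\in R$ of one of the following kinds. Whenever the letters of a word are
changed, it is rewritten in increasing order.
\begin{enumerate}
\item[(1)] $\psi(u)=g$, $\psi(v)=g'$ and $\varphi(u)=\varphi(v)$, where
$g-g'\in\Gc_0$.
\item[(2)] $u=x_Sx_T$ with $S,T$ of the same type, and
$v=x_{e_1e_3\cdots e_{2r-1}}x_{e_2e_4\cdots e_{2r}}$, where
$e_1\leq\cdots\leq e_{2r}$ are the letters of $S$ and $T$ together.
\item[(3)] $u=x_Sx_T$ with $S$ of smaller type than $T$, and $v$ arises by
exchanging a letter $b$ of $S$ with a letter $a<b$ of $T$ of the same colour.
\item[(4)] $f-f'\in\Gc_B$, and some cells of the table of $u$, at least one in
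each row, are marked so that their letters spell $f$. Then $v$ arises by
replacing each marked letter by one of the same colour so that the new letters
spell $f'$.
\end{enumerate}
Here letters {\em spell} the product of their variables $z_s$. In (2), each
colour occupies a stretch of $e_1\cdots e_{2r}$ of even length, so both new
words have the type of $S$. In (4), a replacement always exists by $(*)$.
There are finitely many moves.

The binomials $u-\overline v$ are the families (1)--(4) of
\cite[Theorems 2.5 and 2.6]{OH}. There a letter is written as a pair $(i,j)$,
and a variable is identified with its standard expression.

\begin{Theorem}\label{main}
The binomials $u-\overline v$, where $u\to v$ runs over all moves, form a
Gr\"obner basis of $I_{A(B_1,\ldots,B_d)}$ with respect to $\prec$, and the
initial monomial of $u-\overline v$ is $u$. Moreover:
\begin{itemize}
\item in {\rm (1)}, $\deg u=\deg g$, and $u$ is squarefree if $g$ is;
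\item in {\rm (2)} and {\rm (3)}, $u$ is squarefree and quadratic;
\item in {\rm (4)}, $2\leq\deg u\leq\deg f$, and if $f$ is squarefree, the
moves with $u$ not squarefree can be omitted.
\end{itemize}
\end{Theorem}

\begin{proof}
{\bf Claim 1.} {\em Every move $u\to v$ satisfies $\pi(u)=\pi(\overline v)$ and
$\overline v\prec u$.}

Passing from $v$ to $\overline v$ preserves $\pi$, and $\overline v\preceq v$
by (i). So it is enough to compare $u$ with $v$. A move (4) multiplies
$\varphi$ by $f'/f$, so it preserves $\pi$ and decreases by (i). The other
moves preserve $\varphi$, hence $\pi$. A move (1) decreases by (ii). Moves (2)
and (3) also preserve $\psi$, and they decrease by (iii). Indeed, in (2) the
string $w(v)=e_1e_2\cdots e_{2r}$ is the least arrangement of its letters. In
(3) the string $w(u)$ begins with $S$, which becomes lexicographically smaller
when $b$ is replaced by $a$.

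\medskip\noindent
{\bf Claim 2.} {\em If $u,v\in K[\xb]$ are monomials with $\pi(u)=\pi(v)$ and
$v\prec u$, then $u$ is divisible by the left side of a move.}

Suppose that (i) holds. Since $\varphi(u)-\varphi(v)\in I_B$, there is
$f-f'\in\Gc_B$ with $f\mid\varphi(u)$. Mark cells of $u$ that spell $f$. The
rows containing a marked cell form the left side of a move (4).

Suppose that (ii) holds. Then $u$ and $v$ have the same number of letters of
each colour, which says that $\psi(u)-\psi(v)\in I_A$. So there are
$g-g'\in\Gc_0$ and a divisor $u'$ of $u$ with $\psi(u')=g$. As $g-g'\in I_A$,
the types in $g$ and the types in $g'$ require the same total number of letters
of each colour. The letters of $u'$ can thus be redistributed into words with
the types in $g'$, which is a move (1).

Suppose that (iii) holds. At the first place where the reading words differ,
$w(u)$ has a letter $b$ and $w(v)$ has a letter $a<b$ of the same colour. Since
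$w(u)$ is a rearrangement of $w(v)$, the letter $a$ occurs later in $w(u)$. Let
$S$ and $T$ be the rows of $u$ containing this $b$ and this $a$. They are
different rows, because each row is read in increasing order. So $x_Sx_T$
divides $u$. If $S$ lies in an earlier block than $T$, a move (3) applies to
$x_Sx_T$. Otherwise they lie in the same block. Then $w(x_Sx_T)$, being the
subsequence of $w(u)$ formed by these two rows, has $b$ before $a$. It is not
weakly increasing, so a move (2) applies.

\medskip
The two claims prove the first assertion. The statement on (1) follows from
$\psi(u)=g$. In (2) and (3) we have $S\neq T$, since $w(x_S^2)$ is already
weakly increasing. In (4), every row contains a marked cell, so
$\deg u\leq\deg f$, and $\deg u\geq2$ because the rows are standard. If $f$ is
squarefree, then $f\mid\varphi(u_0)$, where $u_0$ is the product of the
distinct variables in $u$. Marking $f$ in $u_0$ gives a move (4) whose left
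side is squarefree and divides $u$.
\end{proof}

Taking $\Gc_0,\ldots,\Gc_d$ to be reduced, we obtain (b) and (c) of Theorem
\ref{intro} for one and the same order.

\begin{Corollary}\label{cor}
If $\ini_{<_0}(I_A)$ and all $\ini_{<_i}(I_{B_i})$ are generated in degree at
most $p$, then $\ini_\prec(I_{A(B_1,\ldots,B_d)})$ is generated in degree at
most $\max(2,p)$. If they are all squarefree, then so is
$\ini_\prec(I_{A(B_1,\ldots,B_d)})$.
\end{Corollary}

\begin{Remark}
The omission in the last item of Theorem \ref{main} is implicit in \cite{OH},
and it is needed. Let $A=\{t_1^2\}$ and $\Gc_1=\{z_1z_2z_3-z_4z_5z_6\}$. Then
$x_{12}^2x_{34}\to x_{24}x_{15}x_{46}$ is a move (4) whose left side is not
squarefree. The move $x_{12}x_{34}\to x_{45}x_{46}$ makes it redundant. The
way we discard such moves is also found in \cite{Shi}.
\end{Remark}

\section{Observation}

The assumption that the $B_i$ share no variables was used in Section 2 only to
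establish $(*)$ and to assemble $\Gc_B$ from $\Gc_1,\ldots,\Gc_d$. Theorem
\ref{main} therefore holds, with the same proof, for any disjoint sets
$B_1,\ldots,B_d$ of Laurent monomials satisfying $(*)$ and any Gr\"obner basis
$\Gc_B$ of $I_B$.

Condition $(*)$ holds in particular when, for some multigrading, all elements
of $B_i$ have the same degree ${\bf d}_i$ and ${\bf d}_1,\ldots,{\bf d}_d$ are
linearly independent. These are the generalized nested configurations of
Shibuta, and we recover \cite[Theorem 3.5]{Shi}: if $I_A$ and $I_B$ have
initial ideals generated in degree at most $p$, where $p\geq2$, or have
squarefree initial ideals, then the same is true of the toric ideal of the
generalized nested configuration.

\end{document}
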